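\documentclass[centertags,11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fb}{\overline{\mathbb F}_q}
\newcommand{\cC}{\mathcal C}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The maximum gonality of curves over large finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g\geq 3$ be an integer, $q$ be a prime power, and $\Gamma_q(g)$ be the largest gonality of a curve of genus $g$ over $\Fq$. Faber, Grantham, and Howe proved that $\Gamma_q(g)\leq g$ for $g\geq 5$, and asked whether curves of genus $g$ and gonality $g$ always exist. In this paper we give a negative answer: if $q$ is large compared with $g$, there is no such curve for any $g\geq 6$. For these $q$ we also prove that $\lceil (g+3)/2\rceil\leq \Gamma_q(g)\leq (11g+17)/12$, in every characteristic. The proof of the lower bound adapts a Galois theoretical method of Bartoli and Micheli, in which the geometry of a problem over the algebraic closure is used to control the action of Frobenius on its solutions.
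\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime, $q$ be a power of $p$, and $\Fb$ be an algebraic closure of the finite field $\Fq$. Unless stated otherwise, a curve is smooth, projective, and geometrically connected. The \emph{gonality} $\gon(\cC)$ of a curve $\cC$ over $\Fq$ is the least degree of a nonconstant morphism $\cC\to\mathbb P^1$ defined over $\Fq$. Equivalently, it is the least degree of a line bundle on $\cC$ with two independent sections. We write $\Gamma_q(g)$ for the maximum of $\gon(\cC)$ over the curves of genus $g$ over $\Fq$. General facts on gonality can be found in \cite[Appendix]{Poonen}. Throughout, ``$q$ is large'' means that $q$ exceeds a constant depending only on $g$.

Over an algebraically closed field the picture is complete: the gonality is at most $\lfloor (g+3)/2\rfloor$, with equality for the general curve; see \cite{ACGH,Kleiman,KL}. Over finite fields the known upper bounds are about twice as large. A theorem of F.~K.~Schmidt from the 1930s gives $\gon(\cC)\leq g+1$, and for $g\geq2$ one has $\gon(\cC)\leq g$ as soon as $\cC$ has a rational point. Building on \cite{FG1,FG2}, Faber, Grantham, and Howe \cite[Theorem 1.1]{FGH} proved that $\Gamma_q(g)\leq g$ for all $g\geq 5$ and all $q$. In \cite[Section 1]{FGH} they asked whether this is best possible:
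\begin{quote}
\emph{Given $g\geq 2$ and a prime power $q$, is there a curve of genus $g$ and gonality $g$ over $\Fq$?}
\end{quote}
They note that the answer is positive for $g=2,3$, and for $g=4,5$ when $q\leq 4$. They give a heuristic in favour of a positive answer for $g=4,5$ and arbitrary $q$, and leave $g>5$ open. We know of no earlier bound below $g$ that holds for all curves of genus $g$.

The pencils of degree $d$ on $\cC$ are governed by the Brill--Noether locus $W^1_d(\cC)$. When $\cC$ is general and $d\geq (g+3)/2$, this locus is smooth and connected, so it has a rational point for large $q$. This standard argument, for which we claim no novelty, suggests $\lceil (g+3)/2\rceil$ as the natural value of $\Gamma_q(g)$. It does not apply to special curves, where $W^1_d(\cC)$ can be reducible and Frobenius can permute its components without fixing any. In genus $5$ this really happens, over arbitrarily large fields; see Proposition \ref{prop:five}.

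In this paper we answer the question in the negative. For large $q$ there is no curve of genus $g$ and gonality $g$ for any $g\geq6$, while such curves exist for $g\leq4$, and for $g=5$ when $q$ is odd; see Theorem \ref{thm:answer}. Moreover, the bound $g$ can be improved by a constant factor. By Theorems \ref{thm:lower} and \ref{thm:upper}, for $g\geq 3$ and large $q$,
\begin{equation}\label{eq:main}
\left\lceil \frac{g+3}{2}\right\rceil\leq \Gamma_q(g)\leq \frac{11g+17}{12}.
\end{equation}
We do not close the gap in \eqref{eq:main}, and our general bounds say nothing when $q$ is small compared with $g$.

Our lower bound adapts the method used by Bartoli and Micheli \cite{BM} to construct complete $m$-arcs. They compute a geometric Galois group from ramification, deduce that the relevant field of constants is $\Fq$, and obtain a totally split fibre from Chebotarev Density Theorem. Here this passage from geometry to arithmetic is used to exclude rational pencils, while Brill--Noether theory and the Lang--Weil estimate are used to produce them. The steps are the following.
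\begin{enumerate}
\item[(i)] Let $g$ be even. A general rational curve with $g$ nodes has finitely many pencils of degree $g/2+1$. From the ramification of a single polynomial we deduce that the geometric Galois group permutes them transitively.
\item[(ii)] We show that the Frobenius coset contains an element without fixed points. Chebotarev Density Theorem then gives a nodal curve, and afterwards a smooth one, on which none of these pencils is rational.
\item[(iii)] For the upper bound we look for a component of the variety of pencils whose field of constants is $\Fq$. If $\cC$ has no pencil of small degree over $\Fb$, we prove that $W^1_d(\cC)$ is irreducible.
\item[(iv)] If $\cC$ has a pencil of small degree over $\Fb$, we join a multiple of it to its Frobenius conjugate by a chain of irreducible families meeting at smooth points. The whole chain lies on one component, which Frobenius must then preserve.
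\end{enumerate}

Several ingredients are classical. The use of nodal rational curves goes back to Castelnuovo and Severi \cite{Kleiman}, and in characteristic zero the transitivity on the pencils of a general curve is known \cite{EH}. The specialization in Theorem \ref{thm:galois} is a simple case of Schubert's; compare \cite{Vakil}. The count of fixed points on a coset comes from the theory of exceptional covers \cite{GTZ}. Step (iii) rests on the tangent space method of Martens \cite{Martens} and Mumford \cite{Mumford}. Over $\mathbb C$, the curves with reducible $W^1_{g-1}$ were determined by Teixidor i Bigas \cite{Teixidor}, and related results are in \cite{Keem}. In large characteristic, Proposition \ref{prop:gminus1} could also be derived from \cite{Teixidor}. Step (iv) is what allows us to treat all curves and to gain a constant factor.

\section{Galois groups and rational points}
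We collect here the tools that turn information over $\Fb$ into statements on rational points. The first one reads orbits of a Galois group off the ramification; see \cite[Lemma 2.1]{BM}.

\begin{lemma}\label{lem:orbits}
Let $L:F$ be a finite separable extension of function fields over $\Fb$, with Galois closure $M$. Let $R$ be a place of $M$ above a place $P$ of $F$. The lengths of the orbits of the inertia group $I(R|P)$ on $\Hom_F(L,M)$ are the ramification indices of the places of $L$ above $P$.
\end{lemma}

Let $S$ be a smooth scheme of finite type over $\mathbb Z$ whose fibres are geometrically irreducible of dimension $n$. Let $\pi:Y\to S$ be a proper morphism whose fibre over the generic point of $S\otimes\mathbb F_p$ is finite, possibly empty, for every $p$. Given $q$, let $F$ be the function field of $S\otimes\Fq$, and let $\Omega$ be the finite set of $\overline F$-points of $Y$ above the generic point.

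The automorphisms of $\overline F$ over $F$ that are trivial on $\Fb$ induce a permutation group $G^{geom}$ of $\Omega$. Those acting on $\Fb$ as $x\mapsto x^q$ induce a coset of $G^{geom}$, which we call the \emph{Frobenius coset}. We need the following case of Chebotarev Density Theorem.

\begin{theorem}\label{thm:cheb}
There are constants $\varepsilon,C>0$, depending only on $\pi$, with the following property. If $q>C$ and some element of the Frobenius coset has no fixed point on $\Omega$, then at least $\varepsilon q^n$ points of $S(\Fq)$ have no $\Fq$-rational point of $Y$ above them.
\end{theorem}

For finite \'etale covers this follows from \cite[Theorem 9.7.13]{KS}; see also \cite[Theorem 3]{Entin}. The general case reduces to that one. Indeed, over a dense open subset of $S$, the scheme $Y$ is universally homeomorphic to a finite \'etale cover, and the same is true on each of the finitely many fibres $S\otimes \mathbb F_p$ that this open subset misses.

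The hypothesis of Theorem \ref{thm:cheb} can be checked at a single point.

\begin{lemma}\label{lem:derangement}
Let $s\in S(\Fq)$, and suppose that one of the following holds.
\begin{enumerate}
\item The group $G^{geom}$ is transitive, and $\pi$ is \'etale at two distinct $\Fq$-rational points above $s$.
\item The fibre $\pi^{-1}(s)$ is finite and has no $\Fq$-rational point.
\end{enumerate}
Then some element of the Frobenius coset has no fixed point on $\Omega$.
\end{lemma}
\begin{proof}
Let $R\subset\overline F$ be the henselization of the local ring of $S\otimes \Fq$ at $s$. Its residue field is $\Fq$, so there is an automorphism $\sigma$ of $\overline F$ that fixes $R$ pointwise and acts on $\Fb$ as $x\mapsto x^q$.

In case (1) the two points lift to distinct $R$-points of $Y$, so $\sigma$ fixes two elements of $\Omega$. By transitivity, each element of $\Omega$ is fixed by exactly $|G^{geom}|/|\Omega|$ members of the coset. Hence the mean number of fixed points on the coset is $1$. Since $\sigma$ has more than one, some member has none.

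In case (2) the base change of $Y$ to $R$ is finite over $R$. Thus each element of $\Omega$ takes values in the integral closure of $R$ in $\overline F$, which is a local ring with residue field $\Fb$. A point fixed by $\sigma$ would reduce to an $\Fq$-rational point of $\pi^{-1}(s)$. So $\sigma$ has no fixed point.
\end{proof}

Next we recall the varieties of pencils. Line bundles on a curve $\cC$ of genus $g$ are written additively, and $K$ is the canonical bundle. The scheme $W^r_d\subset\Pic^d(\cC)$ parametrizes line bundles $L$ with $h^0(L)\geq r+1$. The scheme $G^1_d$ parametrizes \emph{pencils}, that is, pairs $(L,V)$ with $\deg L=d$ and $V\subset H^0(L)$ of dimension $2$.

\begin{theorem}\label{thm:BN}
Let $\cC$ be a curve of genus $g$ over $\Fb$, let $d\leq g-1$, and put $\rho=2d-g-2$.
\begin{enumerate}
\item Every component of $G^1_d$ and of $W^1_d$ has dimension at least $\rho$. If $W^1_d$ has pure dimension $\rho$, it is Cohen--Macaulay.
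\item Let $(L,V)\in G^1_d$ have base divisor $B$, and put $M=L-B$. The tangent space to $G^1_d$ at $(L,V)$ has dimension $\rho+h^0(K-2M-B)$. If $h^0(L)=2$, so does the tangent space to $W^1_d$ at $L$.
\item If $N$ has degree $e$ and $h^0(N)=r+1\geq 1$, the tangent space to $W^r_e$ at $N$ has dimension $g-\dim\big(H^0(N)\cdot H^0(K-N)\big)$.
\item If $\rho\geq1$, then $W^1_d$ is nonempty and connected.
\end{enumerate}
\end{theorem}

Parts (1)--(3) are in \cite[Chapter IV, Sections 3 and 4]{ACGH}, together with the base point free pencil trick, and their proofs hold in every characteristic. For (4) see \cite{KL} and \cite[Theorem 2.3 and Remark 2.8]{FL}.

Suppose now that $\cC$ is defined over $\Fq$. Then Frobenius permutes the irreducible components over $\Fb$ of $W^1_d$ and of $G^1_d$. We call a component \emph{stable} if it is mapped to itself, that is, if it comes from a variety whose field of constants is $\Fq$.

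\begin{corollary}\label{cor:LW}
Let $q$ be large, $\cC$ be a curve of genus $g\geq 2$ over $\Fq$, and $d\leq g-1$. If $W^1_d$ or $G^1_d$ has a stable component, then $\gon(\cC)\leq d$.
\end{corollary}
\begin{proof}
By the Hasse--Weil bound $\cC$ has a rational point. Pointed tricanonically embedded curves of genus $g$ are parametrized by a scheme of finite type over $\mathbb Z$, over which $W^1_d$ and $G^1_d$ form projective families. So their geometric components have bounded degree in a projective space of bounded dimension. A stable component is geometrically irreducible and defined over $\Fq$, hence it has a rational point by the Lang--Weil estimate \cite{LW}. This point gives a line bundle of degree $d$ over $\Fq$ with two independent sections.
\end{proof}

\section{Curves of large gonality from nodal rational curves}
We begin with steps (i) and (ii), where everything can be written in terms of polynomials. Let $\Gr_d$ be the Grassmannian of two-dimensional spaces of polynomials in $x$ of degree at most $d$. It has dimension $2d-2$. For $V=\langle f_1,f_2\rangle\in\Gr_d$ put
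\[
\Phi_V(a,b)=\frac{f_1(a)f_2(b)-f_1(b)f_2(a)}{a-b}.
\]
This is a nonzero polynomial, and it is linear in the Pl\"ucker coordinates of $V$. For $a\neq b$, it vanishes exactly when the vectors $V(a)=(f_1(a),f_2(a))$ and $V(b)$ are dependent. Define
\[
Y_{d,h}=\{(V,(a_1,b_1,\dots,a_h,b_h))\in\Gr_d\times\mathbb A^{2h}\ :\ \Phi_V(a_i,b_i)=0\text{ for all }i\},
\]
and let $\pi_{d,h}:Y_{d,h}\to\mathbb A^{2h}$ be the projection. The fibres of $Y_{d,h}\to\Gr_d$ have dimension at most $h$. Therefore, in every characteristic,
\begin{equation}\label{eq:dim}
\text{if $Z\subset \Gr_d$ and $\dim Z<h$, the part of $Y_{d,h}$ over $Z$ does not dominate $\mathbb A^{2h}$.}
\end{equation}
In particular $\pi_{d,h}$ is not dominant for $h>2d-2$. For $h=2d-2$ we have $\dim Y_{d,h}\leq 2h$, so the generic fibre is finite.

\begin{proposition}\label{prop:twotrans}
Let $d\geq3$ and $f=x^{d-1}(x-1)$. The Galois group of $f-t$ over $\Fb(t)$ is doubly transitive. Consequently $\Phi_{\langle 1,f\rangle}$ is irreducible over $\Fb$.
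\end{proposition}
\begin{proof}
The derivative $x^{d-2}(dx-d+1)$ is nonzero, so $\Fb(x):\Fb(f)$ is separable of degree $d$. The places above $t=0$ have ramification indices $d-1$ and $1$. By Lemma \ref{lem:orbits}, the stabilizer of a root is transitive on the other roots. Hence $(f(a)-f(b))/(a-b)$ is irreducible over $\Fb(b)$. It is monic in $a$, so it is irreducible in $\Fb[a,b]$.
\end{proof}

\begin{theorem}\label{thm:galois}
Let $d\geq3$, $h=2d-2$, and $q$ be large in terms of $d$. The group $G^{geom}$ of $\pi_{d,h}$ is transitive, and its Frobenius coset contains an element without fixed points.
\end{theorem}
\begin{proof}
Consider the $V\in\Gr_d$ for which $\Phi_V$, homogenized to a form of bidegree $(d-1,d-1)$, is irreducible over the algebraic closure. They make up an open set, which is nonempty by Proposition \ref{prop:twotrans}. Over this set each fibre of $Y_{d,h}\to\Gr_d$ is the $h$-th power of an irreducible curve. So exactly one component of $Y_{d,h}\otimes\Fb$ dominates $\Gr_d$. By \eqref{eq:dim} no other component dominates $\mathbb A^{2h}$, and therefore $G^{geom}$ is transitive.

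By Lemma \ref{lem:derangement}(1), it remains to find $s\in\Fq^{2h}$ whose fibre contains two isolated reduced $\Fq$-rational points. Indeed the fibre is cut out by $h$ equations in a smooth variety of dimension $h$, so $\pi_{d,h}$ is \'etale at such points. We use induction on $d$.

Let $d=3$. Take six distinct elements $a,a',b_1,\dots,b_4$ of $\Fq$ and the pairs $(a,b_1)$, $(a,b_2)$, $(a',b_3)$, $(a',b_4)$. The first two conditions say that either $a$ is a base point of $V$, or $V$ contains $P=(x-a)(x-b_1)(x-b_2)$. The last two say that either $a'$ is a base point, or $V$ contains $P'=(x-a')(x-b_3)(x-b_4)$. Since $P(a')\neq0$ and $P'(a)\neq0$, the only solutions are
\[
(x-a)(x-a')\langle1,x\rangle\qquad\text{and}\qquad\langle P,P'\rangle .
\]
The fibre is a finite intersection of the Klein quadric with four hyperplanes, so it has length $2$. Hence both points are reduced.

Let $d>3$, and let $V_1,V_2\in\Gr_{d-1}$ be two isolated reduced rational points above some $s'\in \Fq^{2h-4}$. Choose $a\in\Fq$ different from the coordinates of $s'$. Choose distinct $b,b'\in\Fq\setminus\{a\}$ with $\Phi_{V_1}(b,b')\Phi_{V_2}(b,b')\neq0$. Let $s$ be $s'$ followed by the pairs $(a,b)$ and $(a,b')$.

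For $V$ near $(x-a)V_i$ the vectors $V(b)$ and $V(b')$ are independent. So the two new equations generate the same ideal as the two coordinates of $V(a)$. This ideal defines the copy $(x-a)\Gr_{d-1}$ of $\Gr_{d-1}$, on which the other equations are nonzero multiples of those for $s'$. Thus $(x-a)V_1$ and $(x-a)V_2$ are isolated reduced points above $s$.
\end{proof}

We can now pass from polynomials to curves.

\begin{theorem}\label{thm:lower}
Let $g\geq3$ and $q$ be large. Then $\Gamma_q(g)\geq\lceil (g+3)/2\rceil$.
\end{theorem}
\begin{proof}
Put $d=\lfloor g/2\rfloor+1$, so that $g\in\{2d-2,2d-1\}$ and $d+1=\lceil (g+3)/2\rceil$. Let $\Delta\subset\mathbb A^{2g}$ be the closed set of the points $s$ for which one of the following holds:
\begin{itemize}
\item two coordinates of $s$ coincide;
\item $\pi_{d,g}^{-1}(s)$ is infinite, or contains a pencil with a base point on $\mathbb P^1$;
\item for some $1\leq i<d$, some $g-i$ of the pairs of $s$ form a point of the image of $\pi_{d-i,g-i}$.
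\end{itemize}
The set $\Delta$ is defined over $\mathbb Z$. It is a proper subset in every characteristic, by \eqref{eq:dim} and because $g-i>2(d-i)-2$. Hence it has $O(q^{2g-1})$ rational points.

If $g$ is even, Theorem \ref{thm:galois} allows us to apply Theorem \ref{thm:cheb} to $\pi_{d,g}$. If $g$ is odd, Theorem \ref{thm:cheb} applies trivially, as $\Omega$ is empty. In both cases we get $s\in\Fq^{2g}\setminus\Delta$ such that $\pi_{d,g}^{-1}(s)$ has no rational point. Let $X$ be the stable curve of arithmetic genus $g$ obtained from $\mathbb P^1$ by gluing $a_i$ to $b_i$ for each $i$.

Let $\mathcal F$ be a torsion-free sheaf of rank one and degree $d$ on $X\otimes\Fb$ with $h^0(\mathcal F)\geq2$, and suppose that it fails to be locally free at exactly $i$ nodes. Then $\mathcal F$ is the direct image of a line bundle of degree $d-i$ on the normalization of $X$ at these nodes. Its sections are polynomials $f$ of degree at most $d-i$ satisfying $f(a_\nu)=\lambda_\nu f(b_\nu)$ at each of the other nodes, for certain constants $\lambda_\nu\neq0$.

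Since $s\notin\Delta$, it follows that $i=0$ and that these polynomials form a single pencil $V\in\pi_{d,g}^{-1}(s)$. This pencil has no base points, so it determines the $\lambda_\nu$, and hence $\mathcal F$. The map $\mathcal F\mapsto V$ is therefore injective, and it commutes with Frobenius. So there are finitely many such $\mathcal F$ up to isomorphism, and Frobenius fixes none of them.

Let $H$ be the scheme of tricanonically embedded, geometrically irreducible stable curves of genus $g$. By \cite{DM} it is smooth over $\mathbb Z$ with geometrically irreducible fibres, and smooth curves are dense in each fibre. By \cite{AK}, torsion-free sheaves of rank one and degree $d$ on the universal curve are parametrized by a scheme that is proper over $H$. Let $\mathcal W$ be its closed subset where $h^0\geq2$.

We have found a point of $H(\Fq)$ over which $\mathcal W$ has a finite fibre with no rational point. Such points exist for all large $q$, so $\mathcal W\to H$ has finite generic fibre in every characteristic. By Lemma \ref{lem:derangement}(2) and Theorem \ref{thm:cheb}, a positive proportion of the points of $H(\Fq)$ have no rational point of $\mathcal W$ above them. For large $q$ one of these corresponds to a smooth curve $\cC$.

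Finally, $\cC$ has a rational point. So any line bundle on $\cC$ of degree at most $d$ with two independent sections would give one of degree exactly $d$. Therefore $\gon(\cC)\geq d+1$.
\end{proof}

\section{Construction of pencils on arbitrary curves}
In this section $\cC$ is any curve of genus $g$ over $\Fq$. Line bundles, divisors, and components are taken over $\Fb$, while $\gon(\cC)$ is always the gonality over $\Fq$. For a line bundle $M$ put $r(M)=h^0(M)-1$ and $c(M)=\deg M-2r(M)$. By Riemann--Roch,
\begin{equation}\label{eq:RR}
c(K-M)=c(M),\qquad h^0(K-M)=g-\frac{\deg M+c(M)}{2}.
\end{equation}

We first dispose of the curves that are covers of small degree of a curve of small genus.

\begin{lemma}\label{lem:cover}
Suppose that $\Fb(\cC)$ has a subfield $F'$ of prime index $m$ and genus $\gamma$, where $g>2m\gamma+(m-1)^2$. Then $\gon(\cC)\leq m(\gamma+1)$.
\end{lemma}
\begin{proof}
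The Frobenius conjugate of $F'$ has the same index and genus. If it were different from $F'$, the two fields would generate $\Fb(\cC)$. Castelnuovo's inequality \cite[Theorem 3.11.3]{Stichtenoth} would then give $g\leq2m\gamma+(m-1)^2$. So $F'$ descends to a subfield of $\Fq(\cC)$ of index $m$ and genus $\gamma$. By Schmidt's bound, that subfield has gonality at most $\gamma+1$.
\end{proof}

\begin{lemma}\label{lem:clifford}
Suppose that $\gon(\cC)>(g+3)/3$. Let $M$ be a line bundle with $0\leq\deg M\leq2g-2$, and put $e=\min\{\deg M,\,2g-2-\deg M\}$. Then
\[
c(M)\geq\min\left\{\frac{e-3}{2},\ \frac{g-3}{3}\right\}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:RR} we may assume that $e=\deg M\leq g-1$. Put $r=r(M)$ and $c=c(M)$. The claim is clear for $r\leq1$. Removing a base point lowers $c$ by $1$ and the right hand side by at most $1/2$. So we may assume that $r\geq2$ and that $M$ has no base points. Let $m$ be the degree of the morphism defined by $|M|$ onto its image.

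Suppose that $m=1$. Castelnuovo's genus bound, which holds in every characteristic (see \cite[Theorem 7.111]{HKT} and \cite{Rathmann}), states that
\[
g\leq t(e-1)-\frac{t(t+1)}{2}(r-1),\qquad\text{where }t=\left\lfloor\frac{e-1}{r-1}\right\rfloor .
\]
For $t\leq2$ this gives $g<e$, which is false. For $t=3$ it gives $g\leq3c+3$. For $t\geq4$ we have $r\leq(e+3)/4$, that is, $c\geq(e-3)/2$.

Suppose that $m\geq2$. Then $M$ is the pull-back of a line bundle $M'$ of degree $e/m$, with $r(M')=r$, on the normalization of the image. Let $\gamma$ be the genus of that curve. If $m\geq4$, or if $M'$ is special, then $r\leq e/4$ (by Clifford's theorem in the second case) and so $c\geq e/2$. Otherwise $m\in\{2,3\}$ and $r=e/m-\gamma$. Assume that the claim fails.
\begin{itemize}
\item If $m=2$, then $2\gamma=c<(g-3)/3$. Hence $g>4\gamma+1$, and Lemma \ref{lem:cover} gives $\gon(\cC)\leq2\gamma+2<(g+3)/3$.
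\item If $m=3$, then $e/3+2\gamma=c<(e-3)/2$, so $e>12\gamma+9$ and $c>6\gamma+3$. Hence $g>3c+3>18\gamma+12$, and Lemma \ref{lem:cover} gives $\gon(\cC)\leq3\gamma+3<(g+3)/3$.
\end{itemize}
Both conclusions contradict the hypothesis.
\end{proof}

The next proposition carries out step (iii). It shows that $W^1_{g-j}$ can be reducible only when $\cC$ has pencils $L$ for which $c(2L)$ is small.

\begin{proposition}\label{prop:irreducible}
Let $j\geq1$ and $g\geq2j+4$. Suppose that $W^1_{g-j}$ is reducible. Then there are $k\leq g-j$ and an irreducible locally closed set $T\subset W^1_k$ with the following properties.
\begin{enumerate}
\item Every $L\in T$ has no base points and $h^0(L)=2$. The numbers $c=c(2L)$ and $s=h^0(K-2L)$ are constant on $T$, and $s=g-k-c/2\geq1$.
\item The tangent space to $W^1_k$ at each $L\in T$ has dimension $\delta=k-2-c/2$.
\item The dimension $u$ of $T$ satisfies $u\leq\delta$, $u\leq c$, and $u+s-1\geq g-2j-3$.
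\item $c+(\delta-u)\leq2j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $d=g-j$ and $\rho=g-2j-2$. Write each $L\in W^1_d\setminus W^2_d$ as $M+B$, where $B$ is the base divisor. Let $\Sigma$ be the set of those $L$ for which $h^0(K-2M-B)>0$. By Theorem \ref{thm:BN}, $W^1_d$ is smooth of dimension $\rho$ outside $\Sigma\cup W^2_d$.

We first bound $W^2_d$. Since $\cC-\cC$ generates the Jacobian, adding $\cC$ or $-\cC$ to a proper irreducible closed subset of $\Pic^e(\cC)$ increases its dimension by one. As $d<g$, each irreducible closed $X\subset W^2_d$ is thus contained in the irreducible subset $X-\cC+\cC$ of $W^1_d$, which has dimension $\dim X+2$. So $W^2_d$ contains no component of $W^1_d$, and $\dim W^2_d\leq\dim W^1_d-2$.

Assume that $\dim\Sigma\leq\rho-2$. Then every component of $W^1_d$ meets the complement of $\Sigma\cup W^2_d$, and so it has dimension $\rho$. Hence $W^1_d$ is Cohen--Macaulay and smooth in codimension one, and therefore normal. It is also connected, so it is irreducible. This contradiction shows that $\dim\Sigma\geq\rho-1$.

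For each $k\leq d$, partition the line bundles $M$ of degree $k$ without base points and with $h^0(M)=2$ into finitely many irreducible locally closed sets $T$ on which $h^0(2M)$ is constant. If $M+B\in\Sigma$, then $B$ is one of the finitely many subdivisors of some member of $|K-2M|$. So the part of $\Sigma$ with $M\in T$ is empty if $s=0$, and has dimension at most $u+s-1$ otherwise. We choose $T$ with $s\geq1$ and $u+s-1\geq\rho-1$.

Now (1) follows from \eqref{eq:RR}. By Theorem \ref{thm:BN}(2) the tangent space at $L\in T$ has dimension $2k-g-2+s=\delta$. This gives (2), and also $u\leq\delta$.

The map $L\mapsto2L$ has finite fibres and sends $T$ into $W^r_{2k}\setminus W^{r+1}_{2k}$, where $r=k-c/2$. Comparing orders of vanishing at a point shows that $H^0(2L)\cdot H^0(K-2L)$ has dimension at least $r+s=g-c$. So $u\leq c$ by Theorem \ref{thm:BN}(3), and (3) holds.

Finally, $u+s-1=g-3-c-(\delta-u)$, so (4) follows from (3).
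\end{proof}

\begin{remark}
A pencil $L_0$ of small degree typically produces components of $G^1_d$ of excessive dimension, and its conjugates produce others. We make no attempt to describe these components. Instead we replace $L_0$ by a multiple $aL_0$ that is large enough to give smooth points of $G^1_d$. We then turn $aL_0$ into its conjugate one summand at a time, passing only through smooth points.
\end{remark}

\begin{proposition}\label{prop:link}
Let $L_0$ be a line bundle of degree $k\geq1$ without base points. Let $a,j\geq1$ satisfy $(a+1)k\leq g-j$. Suppose that $c(N)\geq2j+k$ for every line bundle $N$ of degree $(2a+1)k$. Then $G^1_{g-j}$ has a stable component.
\end{proposition}
\begin{proof}
Put $d=g-j$, and let $L_1$ be the Frobenius conjugate of $L_0$. For an effective divisor $D$, let $\sigma_D$ be a section with divisor $D$. For a line bundle $M$ with $h^0(M)\geq2$ and $\deg M\leq d$, define
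\[
\mathcal Y(M)=\{(M+D,\sigma_DV)\ :\ V\subset H^0(M),\ \dim V=2,\ D\geq0,\ \deg D=d-\deg M\}\subset G^1_d .
\]
This set is irreducible, since it is the image of the product of a Grassmannian and a symmetric power of $\cC$. Put $M_i=(a-i)L_0+iL_1$ for $0\leq i\leq a$.

We claim that, for each $i$ and each divisor $P$ in $|L_0|$ or in $|L_1|$, the sets $\mathcal Y(M_i)$ and $\mathcal Y(M_i+P)$ share a smooth point of $G^1_d$. The bundle $N=2M_i+P$ has degree $(2a+1)k$, so \eqref{eq:RR} gives
\[
h^0(K-N)\leq g-\frac{(2a+1)k+2j+k}{2}=d-(a+1)k .
\]
Hence $h^0(K-N-D)=0$ for a general effective divisor $D$ of degree $d-(a+1)k$. As $M_i$ has no base points, there is a pencil $V\subset H^0(M_i)$ without base points. The point $(M_i+P+D,\sigma_P\sigma_DV)$ lies in both sets, and its base divisor is $P+D$. It is a smooth point by parts (1) and (2) of Theorem \ref{thm:BN}. This proves the claim.

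An irreducible set containing a smooth point of $G^1_d$ lies in exactly one component. Since $M_i+L_1=M_{i+1}+L_0$, the claim applies to any two consecutive terms of the sequence
\[
\mathcal Y(M_0),\ \mathcal Y(M_0+L_1),\ \mathcal Y(M_1),\ \mathcal Y(M_1+L_1),\ \dots,\ \mathcal Y(M_a).
\]
So all these sets lie in one component $Z$, and none of them lies in any other. Frobenius maps $\mathcal Y(M_0)=\mathcal Y(aL_0)$ onto $\mathcal Y(aL_1)=\mathcal Y(M_a)$. The conjugate of $Z$ is thus a component containing $\mathcal Y(M_a)$, and so it equals $Z$.
\end{proof}

Together, the two propositions cover every curve.

\begin{theorem}\label{thm:upper}
Let $g\geq18$ and $q$ be large. Every curve $\cC$ of genus $g$ over $\Fq$ satisfies
\[
\gon(\cC)\leq g-\left\lfloor\frac{g-6}{12}\right\rfloor .
\]
\end{theorem}
\begin{proof}
Put $j=\lfloor (g-6)/12\rfloor$, so that $j\geq1$ and $g\geq12j+6$. Assume that $\gon(\cC)>g-j$. Then Lemma \ref{lem:clifford} applies. By Corollary \ref{cor:LW}, neither $W^1_{g-j}$ nor $G^1_{g-j}$ has a stable component. In particular $W^1_{g-j}$ is reducible. Let $T,k,c,s,u$ be as in Proposition \ref{prop:irreducible}.

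Put $e=\min\{2k,2g-2-2k\}$. Since $c\leq2j<(g-3)/3$, Lemma \ref{lem:clifford} gives $e\leq2c+3$. As $e$ is even, in fact $e\leq2c+2$. If $e=2g-2-2k$, then $s=e/2+1-c/2\leq c/2+2$, and
\[
u+s-1\leq\frac{3c}{2}+1\leq3j+1<g-2j-3,
\]
against Proposition \ref{prop:irreducible}(3). Therefore $e=2k$, and $k\leq c+1\leq2j+1$.

Take $L_0\in T$, and let $a$ be the least integer such that $n=(2a+1)k\geq8j+5$. Then $a\geq1$ and $n\leq8j+4+2k\leq12j+6\leq g$. It follows that
\[
(a+1)k=\frac{n+k}{2}\leq\frac{g+2j+1}{2}\leq g-j,\qquad\min\{n,2g-2-n\}\geq8j+5 .
\]
We also have $(g-3)/3\geq4j+1$. So Lemma \ref{lem:clifford} shows that $c(N)\geq4j+1\geq2j+k$ for every $N$ of degree $n$. By Proposition \ref{prop:link}, $G^1_{g-j}$ has a stable component, a contradiction.
\end{proof}

Since $\lfloor (g-6)/12\rfloor\geq(g-17)/12$, this gives the upper bound in \eqref{eq:main} for $g\geq18$. For $3\leq g\leq17$ that bound follows from $\Gamma_q(g)\leq g$, which holds for large $q$.

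\section{Curves of genus $g$ and gonality $g$}
Theorem \ref{thm:upper} already answers the question of Faber, Grantham, and Howe for $g\geq18$ and large $q$. We now locate the genus at which the answer changes.

We start with an explicit family in genus $5$. These curves are twists of the classical Humbert curves, and the criterion by singular quadrics is the one used in \cite[Lemma 6.6]{FG1}.

\begin{proposition}\label{prop:five}
Let $q$ be any odd prime power and $\theta\in\mathbb F_{q^5}\setminus\Fq$. Regard $\mathbb F_{q^5}$ as a vector space over $\Fq$, with trace $\mathrm{Tr}$. The curve $\cC\subset\mathbb P^4$ defined by
\[
\mathrm{Tr}(x^2)=\mathrm{Tr}(\theta x^2)=\mathrm{Tr}(\theta^2x^2)=0
\]
has genus $5$ and gonality $5$.
\end{proposition}
\begin{proof}
Over $\Fb$ the equations become $\sum_{i=1}^5\theta_i^{\nu}x_i^2=0$ for $\nu=0,1,2$, where the $\theta_i$ are the conjugates of $\theta$. Any three columns of the matrix $(\theta_i^\nu)$ are independent. So each point of $\cC$ has at least four nonzero coordinates, and the Jacobian matrix has rank $3$ there. Hence $\cC$ is a smooth complete intersection of three quadrics, that is, a canonical curve of genus $5$.

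The quadrics over $\Fq$ containing $\cC$ are given by the forms $\mathrm{Tr}(P(\theta)x^2)$, with $P\in\Fq[t]$ nonzero of degree at most $2$. Since $P(\theta)\neq0$, all of them have rank $5$.

Suppose that $L$ is a line bundle over $\Fq$ of degree at most $4$ with independent sections $s_1,s_2$. By Riemann--Roch, $K-L$ has independent sections $t_1,t_2$. The products $z_{ij}=s_it_j$ are linear forms on $\mathbb P^4$, and $z_{11}$ is proportional to neither $z_{12}$ nor $z_{21}$. So $z_{11}z_{22}-z_{12}z_{21}$ is a nonzero quadratic form over $\Fq$, of rank at most $4$, that vanishes on $\cC$. This is impossible, and so $\gon(\cC)\geq5$. Equality holds by \cite[Theorem 1.1]{FGH}.
\end{proof}

In particular $\Gamma_q(5)$ exceeds the value $\lceil (g+3)/2\rceil=4$ suggested by general curves, for every odd $q$.

For $g\geq 6$ we need Martens' theorem \cite{Martens}: if $\cC$ is not hyperelliptic, $r\geq1$, and $g-e+r\geq2$, then $W^r_e$ is empty or has dimension at most $e-2r-1$. The proof in \cite[Chapter IV, Theorem 5.1]{ACGH} holds in every characteristic. The case analysis below follows Mumford \cite[Appendix]{Mumford}, and we include it in order to cover characteristic $2$.

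\begin{proposition}\label{prop:gminus1}
Let $g\geq6$ and $q$ be large. Every curve $\cC$ of genus $g$ over $\Fq$ has gonality at most $g-1$.
\end{proposition}
\begin{proof}
Assume that $\gon(\cC)\geq g$. By Lemma \ref{lem:cover}, over $\Fb$ the curve $\cC$ is not hyperelliptic, trigonal, or bielliptic. It is not a smooth plane quintic either. Indeed, on such a curve a divisor of degree $4$ with $h^0\geq2$ lies on a net of conics, and hence on a line. Then $W^1_4=\mathcal O(1)-\cC$ is irreducible, against Corollary \ref{cor:LW}.

By the same corollary $W^1_{g-1}$ is reducible. Apply Proposition \ref{prop:irreducible} with $j=1$. The number $c$ is even, and it is nonnegative by Clifford's theorem, so $c\in\{0,2\}$. If $c=0$, Clifford's theorem gives $2L=K$ for $L\in T$. Then $u=0$ and $s=1$, against $u+s-1\geq g-5$. Therefore $c=2$, and $u=\delta=k-3\leq2$. Since $\cC$ is not trigonal, $k\in\{4,5\}$.

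\emph{Case $k=5$.} Here $u=2$, $s=g-6\geq1$, and $L\mapsto2L$ sends $T$ into $W^4_{10}$. Martens' theorem excludes $g\geq8$, so $g=7$. Since $u=\delta$, the closure $\overline T$ is a component of $W^1_5$. It is contained in the surface
\[
Z=\{L\in\Pic^5(\cC)\ :\ K-2L\in W^0_2\}.
\]
Every isogeny is an \'etale isogeny composed with a universal homeomorphism. An \'etale isogeny onto the Jacobian pulls back to a connected cover of $\cC$, and hence to a connected cover of the smooth surface $\mathrm{Sym}^2\cC$.So $Z$ is irreducible. Then $\overline T=Z$ is stable, against Corollary \ref{cor:LW}.

\emph{Case $k=4$.} Here $\overline T$ is a curve in $W^1_4$. Its points are line bundles with $h^0=2$ and no base points, as $\cC$ is not trigonal or hyperelliptic. For distinct $L,L'\in\overline T$, the multiplication map $H^0(L)\otimes H^0(L')\to H^0(L+L')$ is injective by the base point free pencil trick. By Clifford's theorem it is bijective.

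Suppose that $g\geq7$. Martens' theorem gives $\dim W^3_8\leq1$, so $N=L+L'$ can be written in infinitely many ways as a sum of two distinct points of $\overline T$. Each such decomposition places the image of $\cC$ under $|N|$ on a smooth quadric of $\mathbb P^3$, whose rulings cut out the two summands. The image thus lies on two distinct quadrics, and its degree divides $8$. So it is a quartic space curve, and $\cC$ is a double cover of a curve of genus at most $1$. This was excluded.

Suppose that $g=6$, and fix $L\in\overline T$. Then $|K-L|$ is a net of degree $6$. For every other $L'\in\overline T$ we have $h^0(K-L-L')=1$, and the divisor in $|K-L-L'|$ has degree $2$ and imposes only one condition on the net. So there are infinitely many such divisors. Hence the net has a base point, or it does not define a birational morphism. In the first case its moving part embeds $\cC$ as a plane quintic, since $\cC$ has no pencil of degree at most $3$. In the second case $\cC$ is a double cover of a cubic or a triple cover of a conic. All these possibilities were excluded.
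\end{proof}

We gather the results of this section in the following answer to the question of \cite{FGH}.

\begin{theorem}\label{thm:answer}
Let $g\geq2$ and $q$ be large.
\begin{enumerate}
\item If $g\geq6$, there is no curve of genus $g$ and gonality $g$ over $\Fq$.
\item If $g\leq4$, or if $g=5$ and $q$ is odd, such a curve exists.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Proposition \ref{prop:gminus1}. Every curve of genus $2$ has gonality $2$. For $g=3,4$ use Theorem \ref{thm:lower} and the bound $\Gamma_q(g)\leq g$. For $g=5$ use Proposition \ref{prop:five}.
\end{proof}

For large $q$, the only case of the question that we leave undecided is $g=5$ with $q$ even. Table \ref{table} lists the values of $\Gamma_q(g)$ in small genus that follow from Theorems \ref{thm:lower} and \ref{thm:answer}. We do not know whether the factor $11/12$ in \eqref{eq:main} can be lowered to $1/2$.

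\begin{table}[h]
\caption{The maximum gonality $\Gamma_q(g)$ for large odd $q$}\label{table}
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$g$&2&3&4&5&6&7&8\\
\hline
$\Gamma_q(g)$&2&3&4&5&5&5 or 6&6 or 7\\
\hline
\end{tabular}
\end{table}

\end{document}
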